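\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{An Elementary Proof of the Uniqueness of the\\ Bogoliubov-Kubo-Mori Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gB}{g^{\scriptscriptstyle B}}

\begin{document}
\maketitle

\begin{abstract}
Using only parallel transport and the spectral theorem, we prove the result of
Grasselli and Streater that a monotone metric on the invertible density matrices
which makes the exponential and mixture connections dual is proportional to the
Bogoliubov-Kubo-Mori metric. A few further lines show that monotonicity need not
be assumed.
\end{abstract}

\section{Introduction}

In classical information geometry, monotonicity under Markov maps singles out the
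Fisher metric \cite{Chentsov}. Its quantum counterpart, studied by Morozova and
Chentsov \cite{MorozovaChentsov}, leaves infinitely many metrics, which Petz
\cite{Petz} classified by operator monotone functions. Grasselli and Streater
\cite{GS} recovered uniqueness by asking also that the exponential and mixture
connections be dual in the sense of Amari \cite{Amari}. Only the multiples of the
Bogoliubov-Kubo-Mori ({\em BKM}) metric then survive.

Their proof uses Amari's theorems on dual coordinates and potentials, extends the
metric from states to weights, and appeals to Petz's classification. The shortest
earlier argument known to us is that of Jen\v{c}ov\'a \cite[\S3]{Jencova}, written
for the cone of positive definite matrices. She constructs an operator-valued
potential and evaluates it by integrating along a segment of commuting matrices.
This requires the form of a monotone metric in the directions commuting with the
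base point, which she also takes from Petz's classification.

The proof given here needs no classification of monotone metrics, quantum or
classical, and no coordinates, potentials or extension to weights. Duality
determines the metric from its value at one point, and at the maximally mixed
state unitary symmetry determines that value up to a factor. We recall the
connections in \S2 and make the reduction to one point in \S3. In \S4 we finish
the proof, and then show that the required symmetry already follows from duality.

\section{The Two Flat Connections}

Fix $N\geq 2$; for $N=1$ there is nothing to prove. Write $\cA$ for the real vector
space of Hermitian $N\times N$ matrices, $\cA_0$ for the traceless ones, and $\cM$
for the positive definite ones of trace one. Since $\cM$ is a convex open subset of
a translate of $\cA_0$, we identify every tangent space $T_\rho\cM$ with $\cA_0$.
This is the $-1$-representation of \cite{GS}. The $1$-representation of
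$B\in T_\rho\cM$ is
\[
D_\rho B=\left.\frac{d}{dt}\log(\rho+tB)\right|_{t=0}.
\]
The map $D_\rho$ is injective because $\exp\circ\log$ is the identity, and
differentiating $\Tr e^{\log\rho}=1$ gives $\Tr(\rho\,D_\rho B)=0$. By dimension,
$D_\rho$ is an isomorphism of $\cA_0$ onto $\{C\in\cA:\Tr(\rho C)=0\}$.

As in \cite{GS}, the mixture connection $\nabla^{(-1)}$ and the exponential
connection $\nabla^{(1)}$ are defined by path-independent parallel transports from
$\rho\in\cM$ to $\omega\in\cM$:
\begin{equation}
\tau^{(-1)}_{\rho,\omega}A=A,\qquad
\tau^{(1)}_{\rho,\omega}B
=D_\omega^{-1}\bigl(D_\rho B-\Tr(\omega\,D_\rho B)\one\bigr).
\label{transport}
\end{equation}

Let $\sigma=\one/N$ be the maximally mixed state, and let
$C^\circ=C-\Tr(\sigma C)\one$ denote the traceless part of $C\in\cA$. From
$\log(\sigma+tB)=\log(\one+tNB)-(\log N)\one$ we get $D_\sigma B=NB$, so that
\begin{equation}
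\tau^{(1)}_{\rho,\sigma}B=\frac1N\,(D_\rho B)^\circ .
\label{centre}
\end{equation}

\section{Duality and the Maximally Mixed State}

The two connections are {\em dual} with respect to a Riemannian metric $g$ on $\cM$
when all vector fields $X,Y,Z$ satisfy
\begin{equation}
Xg(Y,Z)=g\bigl(\nabla^{(-1)}_XY,Z\bigr)+g\bigl(Y,\nabla^{(1)}_XZ\bigr).
\label{dual}
\end{equation}
The standard example \cite{Nagaoka} is the {\em BKM} metric, which pairs the two
representations by the trace:
\begin{equation}
\gB_\rho(A,B)=\Tr(A\,D_\rho B).
\label{bkm}
\end{equation}

To any metric $g$ we attach the symmetric bilinear form
\begin{equation}
b(A,C)=\frac1N\,g_\sigma(A^\circ,C^\circ),\qquad A,C\in\cA,
\label{form}
\end{equation}
which vanishes when either argument is a multiple of $\one$. Under duality, $g$ is
given by formula~(\ref{bkm}) with $b$ in place of the trace pairing.

\begin{theorem}
If $g$ makes $\nabla^{(1)}$ and $\nabla^{(-1)}$ dual, then
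$g_\rho(A,B)=b(A,D_\rho B)$ for all $\rho\in\cM$ and $A,B\in\cA_0$.
\label{onepoint}
\end{theorem}
{\em Proof:} The vector fields $Y_\omega=\tau^{(-1)}_{\rho,\omega}A$ and
$Z_\omega=\tau^{(1)}_{\rho,\omega}B$ are parallel for $\nabla^{(-1)}$ and
$\nabla^{(1)}$ respectively. By~(\ref{dual}), the function $g(Y,Z)$ is constant on
the connected manifold $\cM$. Its value at $\rho$ is $g_\rho(A,B)$, and
by~(\ref{centre}) its value at $\sigma$ is $b(A,D_\rho B)$.\hspace{\fill}$\Box$

\section{The Role of Monotonicity}

A metric $g$ is {\em monotone} if $g_{S\rho}(SA,SA)\leq g_\rho(A,A)$ whenever $S$ is
a completely positive, trace preserving map of the $N\times N$ matrices,
$\rho,S\rho\in\cM$ and $A\in\cA_0$. We can now prove the main theorem of \cite{GS}.

\begin{theorem}[Grasselli and Streater]
A monotone Riemannian metric $g$ on $\cM$ which makes $\nabla^{(1)}$ and
$\nabla^{(-1)}$ dual equals $c\,\gB$ for some constant $c>0$.
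\label{main}
\end{theorem}
{\em Proof:} For unitary $U$, the map $S(A)=UAU^*$ fixes $\sigma$ and commutes with
$A\mapsto A^\circ$. Monotonicity under $S$ and $S^{-1}$ therefore gives
$b(UAU^*,UAU^*)=b(A,A)$ for all $A\in\cA$. In particular,
\begin{equation}
\text{for an orthogonal projection $P$, the number $b(P,P)$ depends only on its rank.}
\label{rank}
\end{equation}

Call this number $\beta_k$ for rank $k$, and put $d=\frac12\beta_2-\beta_1$ and
$c=\beta_1-d$. Any $A\in\cA$ can be written as $\sum_i a_iP_i$, with mutually
orthogonal projections $P_i$ of rank one. We have $b(P_i,P_i)=c+d$, while expanding
$b(P_i+P_j,P_i+P_j)=\beta_2$ gives $b(P_i,P_j)=d$ for $i\neq j$. Hence
\[
b(A,A)=c\sum_i a_i^2+d\Bigl(\sum_i a_i\Bigr)^2=c\Tr(A^2)+d\,(\Tr A)^2 .
\]
By polarisation, $b(A,C)=c\Tr(AC)+d\,\Tr A\,\Tr C$. Since tangent vectors are
traceless, theorem~\ref{onepoint} becomes
\[
g_\rho(A,B)=c\Tr(A\,D_\rho B)=c\,\gB_\rho(A,B),
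\]
and $c>0$ because both metrics are positive definite.\hspace{\fill}$\Box$

\medskip

Monotonicity served only to establish~(\ref{rank}). That property can instead be
obtained from duality and the symmetry of the metric tensor, which gives a stronger
result.

\begin{theorem}
Every Riemannian metric $g$ on $\cM$ which makes $\nabla^{(1)}$ and $\nabla^{(-1)}$
dual equals $c\,\gB$ for some constant $c>0$.
\label{strong}
\end{theorem}
{\em Proof:} It suffices to prove~(\ref{rank}). Two projections of the same rank
$k\geq1$ are unitarily equivalent, so they are joined by a path
$P=P(t)=e^{itH}P(0)e^{-itH}$ with $H\in\cA$. For $s>0$, consider the states
\[
\rho(s,t)=\frac{e^{sP(t)}}{z(s)},\qquad z(s)=ke^s+N-k.
\]
With $f(s)=(e^s-1)/z(s)$, we have
\[
\rho=f(s)P+z(s)^{-1}\one,\qquad \log\rho=sP-(\log z(s))\one .
\]
As $b$ ignores multiples of $\one$, theorem~\ref{onepoint} gives, with
$\dot P=dP/dt$,
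\begin{align*}
g_\rho(\partial_s\rho,\partial_t\rho)
 &=b(\partial_s\rho,\partial_t\log\rho)=sf'(s)\,b(P,\dot P),\\
g_\rho(\partial_t\rho,\partial_s\rho)
 &=b(\partial_t\rho,\partial_s\log\rho)=f(s)\,b(P,\dot P).
\end{align*}
The left-hand sides are equal. Since $0<f<1$ on $(0,\infty)$, the quotient $f(s)/s$
is not constant, so $sf'(s)\neq f(s)$ for some $s$. Therefore
$\frac{d}{dt}b(P,P)=2b(P,\dot P)=0$ for all $t$, which
proves~(\ref{rank}).\hspace{\fill}$\Box$

\section{Discussion}

Our proof of theorem~\ref{main} works in a fixed dimension, and uses monotonicity
only for unitary maps at a single state. Its ingredients are familiar.
Theorem~\ref{onepoint} is a coordinate-free form of the intermediate result of
\cite[\S3]{GS}, that duality forces $g=M\gB$ for a constant matrix $M$. The
constancy of the pairing between dually parallel fields is a basic fact of Amari's
theory \cite{Amari}; it is recalled in \cite{GS} and used systematically by Ciaglia,
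Di Cosmo, Ibort and Marmo \cite{CDIM}. The unitary invariance of monotone metrics
goes back to \cite{MorozovaChentsov,Petz}. The computation with projections proves
by hand the well-known uniqueness of the invariant inner product on
$\mathfrak{su}(N)$, and it is the matrix version of the symmetry argument at the
uniform distribution in the proof of Chentsov's theorem \cite{Chentsov,Campbell}.
The simplification lies in combining these facts at $\sigma$, after which nothing
needs to be known about monotone metrics at any other state.

To our knowledge, theorem~\ref{strong} is new. In \cite{GS}, and in the account
given in \cite{Grasselli}, monotonicity is the condition that reduces matrix
multiples of $\gB$ to scalar ones. There is no conflict with those papers, since
$g=M\gB$ is only a necessary condition. Our argument shows that $M\gB$ cannot be a
metric on all of $\cM$ unless $M$ is scalar. Thus every metric which makes the two
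connections dual is automatically monotone, because $\gB$ is \cite{Petz}.

Finally, Jen\v{c}ov\'a's theorem \cite[\S3]{Jencova} goes beyond \cite{GS} in a
different direction. It covers the $\alpha$-connections and, while keeping
monotonicity, assumes only that the dual connection is torsion-free. She attributes
the case $\alpha=\pm1$ to Amari and Nagaoka \cite{AmariNagaoka}. We have not
reproved that statement: here, as in \cite{GS}, both connections are prescribed.

\end{document}
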